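\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\FP}{FPdim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
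\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On a Sporadic Symmetric Fusion Category in Characteristic 29}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the tilting modules for the algebraic group $E_8$ in
characteristic $29$, one less than the Coxeter number. We show that
their quotient by negligible morphisms is a symmetric fusion category
with $44$ simple objects and no non-trivial proper fusion subcategory.
We find its fusion rules and all characters of its Grothendieck ring.
The unique positive character comes from the subregular $SL_2$, which
sends the adjoint object to $L_3\oplus L_{15}\oplus L_{27}$ in the
Verlinde category. No product of Verlinde categories of simple
algebraic groups has this Grothendieck ring. This disproves the
classification of semisimple symmetric tensor categories of moderate
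growth conjectured by Coulembier, Etingof and Ostrik.
\end{abstract}

\maketitle

\section{Introduction}
This paper has two aims: to disprove a conjectured classification of
semisimple symmetric tensor categories in positive characteristic, and
to compute the semisimplification of the tilting modules of an
exceptional group at a prime below its Coxeter number.

In characteristic zero every symmetric fusion category comes from a
finite group, by a theorem of Deligne. In characteristic $p$ there are
others. To a simple algebraic group $H$ with Coxeter number at most $p$
one attaches the Verlinde category $\Ver_p(H)$ of Gelfand and Kazhdan
\cite{GK} and Georgiev and Mathieu \cite{GM}, and its adjoint part
$\Ver_p^+(H)$. Ostrik \cite{O2} proved that every symmetric fusion
category has a fiber functor to $\Ver_p:=\Ver_p(SL_2)$. Coulembier,
Etingof and Ostrik \cite{CEO1} extended this to all semisimple
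symmetric tensor categories of moderate growth. In \cite{CEO2} they
conjectured a classification of these categories, in which the
$\Ver_p^+(H)$ are the only building blocks that do not come from groups
or supergroups. We need only the following special case, which we put
in our own words.

\begin{conj}\label{conj}
A symmetric fusion category in characteristic $p\geq5$ that has no
non-trivial invertible object and no non-trivial Tannakian subcategory
is a Deligne product of categories $\Ver_p^+(H)$, where each $H$ is a
simple algebraic group with Coxeter number at most $p$.
\end{conj}

The construction of $\Ver_p(H)$ still makes sense below the Coxeter
number, but there the fundamental alcove has no weight in its interior
and the usual description fails. The result was computed for $GL_n$ by
Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO}, and for
orthogonal groups by Bodish and Tubbenhauer \cite{BT}. In those cases
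it is again built from Verlinde categories. We show that for $E_8$ and
$p=29$ it is not. The quotient $\E$ is a simple symmetric fusion
category of rank $44$, and it is a counterexample to Conjecture
\ref{conj} (Theorem \ref{main}).

Our method resembles in part the one Rowell \cite{R} used for quantum groups of type
$B$ at odd roots of unity, another family that lies outside the
standard range. He decomposed tensor products by comparing distances in
the alcove, obtained characters of the Grothendieck ring by
specializing Weyl characters, and singled out the unique positive one,
which turned out not to be the quantum dimension. His conclusions then
applied to every braided category with that ring. We work
with weights on the walls of the alcove in place of interior
weights, and use his comparison with the quantum dimension in Section 6. The specializations show that $\E$ has no classical part, and
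the positive character identifies its fiber functor.

The paper is arranged as follows. Section 2 contains the categorical
terms and a criterion that excludes Tannakian subcategories. Section 3
recalls tilting modules and lists the ranks of the Verlinde categories
for $p=29$. In Section 4 we find the simple objects of $\E$ and analyze
its Grothendieck ring. Section 5 contains the main theorem. In Section
6 we show that the quantum group analogue of $\E$ is never unitary.

\subsection*{Acknowledgements}
Several ideas below are due to others. The Coxeter group elements with
a unique reduced expression form Lusztig's subregular cell \cite{Lu}.
Above the Coxeter number, cells were related to tensor ideals of
tilting modules by Ostrik \cite{O1}, and the subregular cell was
studied by Rasmussen \cite{Ra}; see also \cite{OU}. Lemma
\ref{translate} is Jantzen's computation of translation functors.
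Weights on a single wall, and differentiated Weyl sums like those of
Section \ref{chars}, occur in the work of Arakawa and van Ekeren
\cite{AvE} on subregular $W$-algebras in characteristic zero. We make
no use of that connection.

\section{Symmetric Fusion Categories}
Let $\kk$ be an algebraically closed field of characteristic $p\geq5$,
and put $\zeta=e^{2\pi i/p}\in\C$.

\subsection{Definitions}
We follow \cite{EGNO}.
\begin{enumerate}
\item[1.] A \textbf{symmetric fusion category} is a $\kk$-linear
semisimple rigid symmetric monoidal category with simple unit $\1$,
finite dimensional morphism spaces, and finitely many simple objects up
to isomorphism. Their number is the \textbf{rank}.
\item[2.] A \textbf{fusion subcategory} is a full subcategory
containing $\1$ and closed under sums, summands, tensor products and
duals. A category other than $\Vect$ is \textbf{simple} if its only
fusion subcategories are $\Vect$ and itself.
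\item[3.] A symmetric fusion category is \textbf{Tannakian} if it has a
symmetric tensor functor to $\Vect$. It is then $\Rep(\Gamma)$ for a
finite linearly reductive group scheme $\Gamma$.
\end{enumerate}

\subsection{General Consequences}
\subsubsection{Semisimplification}
Let $\mathcal T$ be a full subcategory of the finite dimensional
representations of an algebraic group, containing $\1$ and closed under
sums, summands, tensor products and duals. A morphism $f:M\to N$ is
\emph{negligible} if $\mathrm{tr}(fg)=0$ for all $g:N\to M$. An object
is negligible if its identity morphism is. The following is standard,
see \cite{EO}.

\begin{prop}\label{ss}
Negligible morphisms form a tensor ideal, and the quotient of
$\mathcal T$ by this ideal is a semisimple symmetric tensor category.
Its simple objects are the indecomposable modules of dimension prime to
$p$. A morphism is negligible if and only if none of its components
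between such indecomposable summands is an isomorphism.
\end{prop}

Thus a module is negligible exactly when all its indecomposable
summands have dimension divisible by $p$. If $M$ is negligible then so
is every summand of $M\otimes N$.

\subsubsection{Grothendieck Ring}
Let $\OO$ be a symmetric fusion category and $Gr(\OO)$ its Grothendieck
ring. A \emph{character} is a ring homomorphism $Gr(\OO)\to\C$. The
algebra $Gr(\OO)\otimes\C$ is commutative and semisimple, so characters
separate its elements.

\begin{prop}[Perron--Frobenius]\label{PF}
Exactly one character of $Gr(\OO)$ is positive on all simple objects.
\end{prop}

This character is denoted $\FP$, and $\FP(\OO)$ is the sum of
$\FP(X)^2$ over the simple objects $X$.

\subsubsection{Tannakian Subcategories}
\begin{lemma}\label{notann}
Suppose that every object of $\OO$ is self-dual, and that all
characters of $Gr(\OO)$ take values in $\Z[\zeta]$ and are congruent to
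one another modulo $1-\zeta$. Then $\OO$ has no non-trivial invertible
object and no non-trivial Tannakian subcategory.
\end{lemma}
$Proof.$ Recall that $(1-\zeta)\cap\Z=p\Z$. If $X$ is invertible then
$[X]^2=1$, so each character takes the value $\pm1$ on $X$. These
values are all congruent to $\FP(X)=1$, hence equal to $1$. Therefore
$X\cong\1$.

Suppose $\Rep(\Gamma)\subset\OO$. By Nagata's theorem
\cite[IV, \S3]{DG}, the identity component $\Gamma^0$ is diagonalizable
and the order $n$ of $\Gamma/\Gamma^0$ is prime to $p$. The class $r$
of the regular representation of $\Gamma/\Gamma^0$ satisfies $r^2=nr$,
so each character takes the value $0$ or $n$ on it. These values are
all congruent to $\FP(r)=n$, so $r=n[\1]$. The trivial representation
occurs once in $r$, so $n=1$. Now $\Gamma$ is diagonalizable and its
simple representations are invertible. By the first paragraph $\Gamma$
is trivial.\hfill$\Box$

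\section{Symmetric Categories from Algebraic Groups}
\subsection{Notation and Outline}\label{tiltfacts}
Let $G$ be a simply connected simple algebraic group over $\kk$. We
use:
\begin{itemize}
\item the positive roots $\Phi_+$, the simple roots $\al_i$, the
fundamental weights $\om_i$, and $\rho=\sum\om_i$;
\item the root lattice $Q$ and the weight lattice $P$;
\item the Weyl group $W$ and an invariant inner product $(\ ,\ )$ with
norm $|\cdot|$;
\item the affine Weyl group $W_p=W\ltimes pQ$, acting on $P\otimes\R$
without any shift, and its sign character $\ve$;
\item for $y\in P$, the Weyl character
$\chi_y=\sum_{w\in W}\ve(w)e^{wy}\big/\sum_{w\in W}\ve(w)e^{w\rho}$.
\end{itemize}
Thus $\chi_{wy}=\ve(w)\chi_y$ for $w\in W$. The $\chi_y$ with $y$
strictly dominant form a basis of $\RR=\C[P]^W$, and such a $\chi_y$ is
the character of the Weyl module of highest weight $y-\rho$. The
category $\Tilt(G)$ of tilting modules has the following properties for
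every $p$; see \cite[II.5--II.7, II.E]{J}.
\begin{enumerate}
\item[1.] The indecomposable tilting modules $T_y$ are indexed by the
strictly dominant weights $y$, and $T_y$ has highest weight $y-\rho$.
Its character is $\chi_y$ plus a combination of $\chi_{y'}$ with $y'$
strictly dominant and $y'<y$. These satisfy $|y'|<|y|$.
\item[2.] Tensor products and duals of tilting modules are tilting.
\item[3.] (Linkage.) Only $y'\in W_py$ occur in $\ch T_y$. We call the
sum of the summands $T_y$ of $M$ with $y\in W_px$ the \emph{block}
$\pr_xM$ of $M$.
\item[4.] (Brauer's formula.) For any module $E$ and any $y\in P$,
$$\chi_y\cdot\ch E=\sum_{\mu\in P}\dim E_\mu\,\chi_{y+\mu}.$$
\end{enumerate}
We also write $\pr_x$ for the projection of $\RR$ onto the span of the
$\chi_y$ with $y\in W_px$.

\subsection{The Verlinde Categories}
Let $H$ be simple and simply connected, with Coxeter number at most
$p$. Then $\Ver_p(H)$ is the semisimplification of $\Tilt(H)$. Its
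simple objects are the $T_y$ with $y$ in the open fundamental alcove of
$W_p$ \cite{GM}. Those with $y-\rho\in Q$ span the subcategory
$\Ver_p^+(H)$.

The simple objects of $\Ver_p=\Ver_p(SL_2)$ are $L_1,\dots,L_{p-1}$,
where $L_n$ is the image of the simple module of dimension $n$. Put
$q_0=e^{\pi i/p}$. The image of a tilting $SL_2$-module has
Frobenius--Perron dimension equal to the value of its character at
$\mathrm{diag}(q_0,q_0^{-1})$. In particular
$\FP(L_n)=[n]:=\sin(n\pi/p)/\sin(\pi/p)$.

\begin{lemma}\label{ranks}
The rank of $\Ver_{29}^+(H)$ is $1$, $14$, $16$, or at least $56$.
\end{lemma}
$Proof.$ For $H=SL_{29}$ the rank is $1$. In all other cases $29$
exceeds the Coxeter number, and the simple objects correspond to the
free orbits of $W$ on $P/29P$. The number of these is
$\prod_i(29-m_i)/|W|$, where the $m_i$ are the exponents of $H$
\cite[\S7]{Ha}. This gives the following table.
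$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
\text{Type}&\text{Rank}&\text{Smallest values}\\ \hline\hline
A_{n-1},\ 2\le n\le28&\frac1{29}\binom{29}{n}&1,\ 14,\ 126\\ \hline
B_n,\ C_n,\ 2\le n\le14&\binom{14}{n}&1,\ 14,\ 91\\ \hline
D_n,\ 4\le n\le15&\frac{30-n}{n}\binom{14}{n-1}&1,\ 16,\ 119\\ \hline
G_2,\ F_4,\ E_6,\ E_7&56,\ 231,\ 2695,\ 352&56\\ \hline
\end{array}
$$
Type $E_8$ does not occur, since its Coxeter number is $30$.
\hfill$\Box$

\section{Type $E_8$ in Characteristic $29$}
From now on $G$ has type $E_8$ and $p=29$. We denote the
semisimplification of $\Tilt(G)$ by $\E$. The Lie algebra $\g$ is a
simple tilting module of dimension $248\equiv16 \pmod{29}$, so its
image $\gb$ in $\E$ is a simple object.

\subsection{Type $E_8$ Data}
We have $P=Q$ and $-1\in W$, so every tilting module is self-dual.
Roots have squared length $2$, and the highest root is $\theta=\om_8$
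in Bourbaki's numbering. The affine Dynkin diagram is a tree. It
consists of the path $0,8,7,6,5,4,3,1$ and the node $2$, which is
joined to $4$. The marks are
$$
\begin{array}{c|ccccccccc}
i&0&8&7&6&5&4&3&1&2\\ \hline
c_i&1&2&3&4&5&6&4&2&3
\end{array}
$$
and their sum is $30$. Define affine functions $a_0(v)=p-(v,\theta)$
and $a_i(v)=(v,\al_i)$ for $1\le i\le8$. Then $\sum c_ia_i=29$. The
fundamental alcove $A$ is defined by $a_i>0$ for all $i$, and its
closure $\Ab$ is a fundamental domain for $W_p$.

The group $W_p$ is a Coxeter group, generated by the reflections $s_i$
in the walls $a_i=0$. We write $\ell$ for its length function and $\le$
for its Bruhat order. For a proper subset $J$ of the nodes, $W_J$ is
the finite subgroup generated by the $s_j$ with $j\in J$, and $w_J$ is
its longest element. The stabilizer of $x\in\Ab$ is $W_{J(x)}$, where
$J(x)=\{i:a_i(x)=0\}$. We refer to \cite{Hu} for these facts and for
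the geometry of alcoves used below. Put
$$\La=\{x\in\Ab\cap P:\ |J(x)|=1\}.$$
For example $\rho\in\La$, with $J(\rho)=\{0\}$.

\begin{lemma}\label{count}
(a) No $x\in\Ab\cap P$ has $J(x)=\emptyset$.\\
(b) The set $\La$ has $44$ elements.\\
(c) Every set of one or two nodes is $J(x)$ for some $x\in\Ab\cap P$.
\end{lemma}
$Proof.$ Put $b_k=a_k(x)-1$. The weights with $J(x)=J$ correspond to
the solutions in non-negative integers of
$$\sum_{k\notin J}c_kb_k=\sum_{j\in J}c_j-1.$$
There are none for $J=\emptyset$. For $J=\{i\}$ their number is the
coefficient of $t^{c_i-1}$ in
$$\prod_k(1-t^{c_k})^{-1}=1+t+3t^2+5t^3+10t^4+15t^5+\cdots.$$
The total is $1+2\cdot1+2\cdot3+2\cdot5+10+15=44$.

For (c), if $0\notin J$ we may use $b_0$ alone, and for $J=\{0\}$ we
have $\rho$. If $J=\{0,j\}$ we must write $c_j$ in terms of the
remaining marks. Each of $2,3,4$ is the mark of two nodes, while
$5=2+3$ and $6=3+3$.\hfill$\Box$

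\medskip
Call a positive root $\beta$ \emph{singular} for $y\in P$ if
$(y,\beta)\in p\Z$. Singular roots correspond to the reflections in
$W_p$ that fix $y$. So for $x\in\Ab\cap P$, a weight of $W_px$ has
exactly one singular root if $x\in\La$, and at least two otherwise.

\begin{lemma}\label{deep}
If $x\in\Ab\cap P$ is not in $\La$, then $\pr_xM$ is negligible for
every tilting module $M$.
\end{lemma}
$Proof.$ Consider Weyl's formula
\begin{equation}\label{weyl}
\chi_y(1)=\prod_{\al\in\Phi_+}\frac{(y,\al)}{(\rho,\al)}.
\end{equation}
The only factor of the denominator divisible by $29$ is
$(\rho,\theta)=29$. For $y\in W_px$ the numerator has two such factors.
By linkage, $p$ divides $\dim T_y$ for all strictly dominant
$y\in W_px$.\hfill$\Box$

\subsection{Translation Between Walls}
Since there are no regular weights, we pass directly from one wall to
another. For $x,x'\in\Ab\cap P$, let $E$ be the indecomposable tilting
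module whose highest weight is $W$-conjugate to $x'-x$, and put
$\Theta_x^{x'}(M)=\pr_{x'}(M\otimes E)$. This operation preserves
tilting modules and negligible modules. The next argument is that of
\cite[II.7.7]{J}; compare the decomposition of $V_\gamma\otimes V_\mu$
in \cite{R}.

\begin{lemma}\label{translate}
For every $v\in W_p$ we have
$\displaystyle\pr_{x'}(\chi_{vx}\cdot\ch E)=\sum_{z\in W_{J(x)}x'}\chi_{vz}$.
\end{lemma}
$Proof.$ In Brauer's formula we must keep the weights $\mu$ of $E$ with
$vx+\mu=vz$ for some $z\in W_px'$. Such a weight has $|\mu|=|z-x|$.

We can move $z$ to $x'$ by repeatedly reflecting in a wall of $A$ that
separates the current point from $A$. No step increases the distance to
$x$, and a step preserves it only if the wall contains $x$. Hence
$|z-x|\ge|x'-x|$, with equality only for $z\in W_{J(x)}x'$. All weights
of $E$ have norm at most $|x'-x|$, so only these $z$ contribute. For
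each of them $\mu$ is $W$-conjugate to $x'-x$, and so has multiplicity
one.\hfill$\Box$

\medskip
Fix $x\in\La$ with $J(x)=\{i\}$, and a strictly dominant weight
$y\in W_px$. The point $y$ lies in the closure of exactly two alcoves,
and both are in the dominant chamber. Write them as $wA$ and $ws_iA$,
where $wx=y$ and $\ell(w)>\ell(ws_i)$. We call $w$ the \emph{label} of
$y$. Since both alcoves are dominant,
\begin{equation}\label{lengths}
\ell(vw)=\ell(v)+\ell(w),\qquad \ell(vws_i)=\ell(v)+\ell(w)-1
\qquad(v\in W).
\end{equation}
A \emph{factorization} of $w$ is an expression
$w=w_{J_1}\cdots w_{J_n}$ in which the lengths add and each $J_k$ has
one or two elements. By \eqref{lengths}, $J_1=\{0\}$.

\begin{lemma}\label{BS}
For each factorization of $w$ there is a tilting module $B$ with the
following properties.\\
(a) For some $c>0$,
\begin{equation}\label{chB}
\ch B=c\sum_{u_1\in W_{J_1}}\cdots\sum_{u_n\in W_{J_n}}
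\chi_{u_1\cdots u_nx}.
\end{equation}
(b) $\ch B$ is a positive multiple of $\chi_y$ plus a combination of
$\chi_{y'}$ with $|y'|<|y|$. In particular $T_y$ is a summand of $B$.\\
(c) If some $J_k$ has two elements, then $B$ is negligible.
\end{lemma}
$Proof.$ By Lemma \ref{count}(c), choose $x_k\in\Ab\cap P$ with
$J(x_k)=J_k$ and $x_1=\rho$. Put $x_{n+1}=x$ and
$$B=\Theta_{x_n}^{x_{n+1}}\cdots\Theta_{x_1}^{x_2}(\kk).$$
The trivial module $\kk$ has character $\chi_{x_1}$, so (a) follows
from Lemma \ref{translate}. If $|J_k|=2$ then $k\ge2$. The module
obtained after $k-1$ steps lies in the block of $x_k$, and is
negligible by Lemma \ref{deep}. This proves (c).

Each product $u=u_1\cdots u_n$ in \eqref{chB} satisfies $u\le w$, and
$u=w$ occurs. For (b) it suffices to show that $u\le w$ implies
$|ux|<|y|$ or $ux=y$. We can reach $u$ from $w$ by steps
$u'\mapsto tu'$, where $t$ is a reflection whose hyperplane separates
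$u'A$ from $A$. Since $0\in\Ab$, we have $|tu'x|\le|u'x|$. Equality
holds only if the hyperplane contains $0$ or $u'x$, and then
$tu'x\in Wu'x$. So either $|ux|<|y|$, or $ux=vy$ with $v\in W$.

In the second case $u$ is $vw$ or $vws_i$. By \eqref{lengths}, either
$v=1$ or $\ell(u)\ge\ell(w)$, and the latter forces $u=w$. In both
cases $ux=y$. The last assertion of (b) follows from property 1 of
Section \ref{tiltfacts}.\hfill$\Box$

\subsection{The Simple Objects}
For a node $i$, let $0=i_1,i_2,\dots,i_n=i$ be the shortest path from
$0$ to $i$ in the affine Dynkin diagram. Put
$$w_i=s_{i_1}s_{i_2}\cdots s_{i_n}.$$
No braid move applies to this word, so it is the only reduced
expression of $w_i$. Therefore $w_iA$ and $w_is_iA$ are dominant. For
$x\in\La$ with $J(x)=\{i\}$, the weight
$$y(x):=w_ix$$
is thus strictly dominant, with label $w_i$. Applying the reflections
one at a time gives
\begin{equation}\label{path}
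a_i(w_i^{-1}v)=-(a_{i_1}+\cdots+a_{i_n})(v)=(v,\beta_i)-p,
\end{equation}
where $\beta_i=\theta-\al_{i_2}-\cdots-\al_{i_n}$ is a positive root.
So $\beta_i$ is the singular root of $y(x)$, and $(y(x),\beta_i)=p$.

\begin{prop}\label{simples}
The non-negligible indecomposable tilting modules are the $44$ modules
$X_x:=T_{y(x)}$ with $x\in\La$. Each $X_x$ is a simple module with
character $\chi_{y(x)}$.
\end{prop}
$Proof.$ Suppose $T_y$ is not negligible. By Lemma \ref{deep},
$y\in W_px$ for some $x\in\La$. Let $J(x)=\{i\}$, and let $w$ be the
label of $y$.

Any two reduced expressions of $w$ are connected by braid moves. If $w$
had more than one, then one of them would contain a reduced word for
$w_J$, with $|J|=2$, as a consecutive subword. By Lemma \ref{BS}(b)
and (c), $T_y$ would be negligible.

So $w$ has a single reduced expression. It begins with $s_0$ and ends
with $s_i$. Consecutive letters are adjacent nodes, as otherwise they
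would commute. There is no subword $s_js_ks_j$, as otherwise a braid
move would apply. The diagram is a tree, so $w=w_i$ and $y=y(x)$.

Conversely, apply Lemma \ref{BS} to $w_i=s_{i_1}\cdots s_{i_n}$.
Consider a subword $u$ that omits $s_{i_k}$ for some $k<n$. Write
$u=u'u''$, where $u'$ uses letters before position $k$ and $u''$ uses
letters after it. The letters of $u'$ commute with
$s_{i_{k+1}},\dots,s_{i_n}$. Hence $us_iu^{-1}=u''s_i(u'')^{-1}$, and
this reflection lies in $W$. It fixes $ux$, so $\chi_{ux}=0$.

The two remaining subwords send $x$ to $y(x)$. Thus $\ch B$ is a
multiple of $\chi_{y(x)}$, and $\ch X_x=\chi_{y(x)}$. A tilting module
with a Weyl character is both a Weyl module and a dual Weyl module, so
it is simple. Finally, for $y=y(x)$ the only factor divisible by $p$ in
the numerator of \eqref{weyl} is $(y(x),\beta_i)=p$. So $\dim X_x$ is
prime to $p$.\hfill$\Box$

\subsection{Character Analysis}\label{chars}
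For $z\in P$, let $t_z$ be the point of the complex maximal torus given
by $e^\mu(t_z)=\zeta^{(\mu,z)}$. Since $\Ab$ is a fundamental domain
for $W_p$, the $44$ points $t_z$ with $z\in\La$ lie in distinct
$W$-orbits. For a node $i$ and $u\in W_p$, put
$$m_i(u)=\ve(u)\,a_i(u^{-1}0).$$
By \eqref{path}, $m_i(w_i)=\pm p$.

\begin{lemma}\label{values}
Let $z\in\La$.\\
(a) If $y$ has at least two singular roots, then $\chi_y(t_z)=0$.\\
(b) If $x\in\La$ and $J(x)=\{i\}$, there is a number $\kappa(x,z)$ such
that $\chi_{ux}(t_z)=\kappa(x,z)\,m_i(u)$ for all $u\in W_p$.
\end{lemma}
$Proof.$ Let $\gamma$ be the singular root of $z$. For $y\in P$ define
$$D(y)=\sum_{w\in W}\ve(w)\,\zeta^{(wy,z)}\,w^{-1}\gamma\ \in P\otimes\C.$$
This depends only on $y$ modulo $pP$, and $D(wy)=\ve(w)wD(y)$ for
$w\in W$. Along the curve $e^\mu\mapsto\zeta^{(\mu,z)}e^{s(\mu,\gamma)}$
the Weyl denominator has a simple zero at $s=0$. Differentiating there
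gives
\begin{equation}\label{hopital}
\chi_y(t_z)=\frac{(D(y),y)}{(D(\rho),\rho)},\qquad
|(D(\rho),\rho)|=2\prod_{\al\in\Phi_+\setminus\{\gamma\}}
\Bigl|2\sin\frac{\pi(\al,z)}{p}\Bigr|.
\end{equation}
If $\beta$ is singular for $y$ then $s_\beta y\equiv y$ modulo $pP$.
Hence $D(y)=-s_\beta D(y)$, so $D(y)$ is a multiple of $\beta$. This
proves (a).

For (b), let $\bar u\in W$ be the linear part of $u$. Then
$$(D(ux),ux)=\ve(u)\,(D(x),\bar u^{-1}ux)=\ve(u)\,(D(x),x-u^{-1}0).$$
Now $D(x)$ is a multiple of the gradient of $a_i$, and $a_i(x)=0$. So
the right side is a constant times $m_i(u)$.\hfill$\Box$

\begin{prop}\label{allchars}
The characters of $Gr(\E)$ are the $44$ maps $M\mapsto\ch M(t_z)$ with
$z\in\La$. They take values in $\Z[\zeta]$, and each is congruent to
$\dim M$ modulo $1-\zeta$.
\end{prop}
$Proof.$ Let $N\subset\RR$ be the span of the characters of negligible
tilting modules, so that $Gr(\E)\otimes\C=\RR/N$. Let $Z\subset\RR$ be
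the ideal of functions vanishing at all $t_z$ with $z\in\La$. Both have
codimension $44$. We must show that $N=Z$.

Let $y$ be strictly dominant and not of the form $y(x)$. If $y$ has at
least two singular roots, put $f_y=\chi_y$. This lies in $N\cap Z$, by
Lemmas \ref{deep} and \ref{values}(a).

Otherwise, as in the proof of Proposition \ref{simples}, the label of
$y$ has a factorization with some $|J_k|=2$. Put $f_y=\ch B$ for the
corresponding module $B$, so that $f_y\in N$. By \eqref{chB} and Lemma
\ref{values}(b), $f_y(t_z)$ is a multiple of
$$\sum_{u_1,\dots,u_n}\ve(u_1\cdots u_n)\,a_i(u_n^{-1}\cdots u_1^{-1}0).$$
The sum over $u_k$ alone already vanishes. Indeed, for any affine
function $f$, the affine function
$v\mapsto\sum_{u\in W_{J_k}}\ve(u)f(u^{-1}v)$ vanishes on two distinct
walls, and so is zero. Thus $f_y\in N\cap Z$ in this case too.

By Lemma \ref{BS}(b) and induction on $|y|$, the $f_y$ and the $44$
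characters $\chi_{y(x)}$ together span $\RR$. So $N\cap Z$ has
codimension at most $44$, and $N=Z$. The last assertion holds because
$e^\mu(t_z)$ is a power of $\zeta$.\hfill$\Box$

\medskip
Combining this with Lemma \ref{values} and Brauer's formula, we obtain
the fusion rules.

\begin{cor}\label{rules}
Let $x,x',x''\in\La$ and $J(x'')=\{i\}$. The multiplicity of $X_{x''}$
in $X_x\otimes X_{x'}$ in $\E$ is
$$\sum_{u\in W_p/\{1,s_i\}}\frac{m_i(u)}{m_i(w_i)}\,
\dim\,(X_{x'})_{ux''-y(x)}.$$
\end{cor}

\subsection{The Positive Character}
We now determine which of the $44$ characters is positive.

\begin{lemma}\label{gen}
Every indecomposable tilting module is a summand of a tensor power of
$\g$. In particular $\gb$ generates $\E$.
\end{lemma}
$Proof.$ A tilting module with a maximal weight $\lambda$ has
$T_{\lambda+\rho}$ as a summand. It therefore suffices to treat the
fundamental highest weights. For $1\le k\le5$ the module
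$\bigwedge^k\g$ is a summand of $\g^{\otimes k}$, and $\om_{9-k}$ is a
maximal weight of it. This accounts for $\om_4,\dots,\om_8$.

By linkage, Weyl factors with different values of
$(\lambda,\lambda+2\rho)$ modulo $p$ lie in different blocks. The Weyl
factors of $S^2\g$ have highest weights $2\om_8,\om_1,0$, with values
$124,96,0$. These are distinct modulo $29$. So the Weyl module $V$ of
highest weight $\om_1$ is a summand of $S^2\g$, and is tilting.

The Weyl factors of $\g\otimes V$ have highest weights
$\om_1+\om_8,\om_2,\om_7,\om_1,\om_8$, with values
$160,144,120,96,60$. These are again distinct modulo $29$, which
accounts for $\om_2$. Finally, $\om_3$ is the highest weight of
$\bigwedge^2V$.\hfill$\Box$

\medskip
Put $\eta=\rho-\om_4$. Then $\eta\in\La$, and $2\eta$ is the weighted
Dynkin diagram of the subregular class $E_8(a_1)$. By Dynkin's tables
\cite{Dy}, the corresponding complex $\mathfrak{sl}_2$ splits the
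adjoint representation into ten simple modules, of dimensions $2m+1$
with
\begin{equation}\label{spins}
m\in\mathcal M:=\{1,5,7,9,11,13,14,17,19,23\}.
\end{equation}
Equivalently, for $j\ge1$ the number of roots with $(\al,\eta)=j$ is
$\#\{m\in\mathcal M:m\ge j\}$.

The prime $29$ is good for $G$, and $(\theta,\eta)=23<29$. So
subregular unipotent elements have order $p$, by Testerman's order
formula \cite{Te}. The following is then a special case of the main
results of \cite{Se}.

\begin{prop}[Seitz]\label{seitz}
There is a homomorphism $SL_2\to G$ over $\kk$, restricting to the
cocharacter $2\eta$ on the diagonal torus, for which $\g$ is a tilting
$SL_2$-module.
\end{prop}

\begin{theorem}\label{positive}
Restriction to this $SL_2$ induces a symmetric tensor functor
$F:\E\to\Ver_{29}$, and
$$F(\gb)\cong L_3\oplus L_{15}\oplus L_{27}.$$
The unique positive character of $Gr(\E)$ is $M\mapsto\ch M(t_\eta)$.
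\end{theorem}
$Proof.$ By Lemma \ref{gen} and Proposition \ref{seitz}, every tilting
$G$-module restricts to a tilting $SL_2$-module. So we have a symmetric
monoidal functor $F:\Tilt(G)\to\Ver_{29}$, and
$\FP F(M)=\ch M(t_\eta)$. By Proposition \ref{allchars} this number is
zero when $M$ is negligible. Hence $F$ kills negligible objects.

The $X_x$ are pairwise non-isomorphic simple modules. So by Proposition
\ref{ss}, every negligible morphism is a sum of morphisms that factor
through negligible objects. Thus $F$ descends to $\E$. Each $F(X_x)$ is
non-zero, because its categorical dimension is. Therefore evaluation at
$t_\eta$ is positive on all simple objects, and Proposition \ref{PF}
applies.

For $p<n<2p$, the indecomposable tilting $SL_2$-module of highest
weight $n-1$ is negligible, and has Weyl factors of dimensions $n$ and
$2p-n$. By \eqref{spins} the Weyl factors of $\g$ have dimensions
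$$3,\ 11,\ 15,\ 19,\ 23,\ 27,\ 29,\ 35,\ 39,\ 47.$$
The pairs $(47,11)$, $(39,19)$, $(35,23)$ and the Steinberg module of
dimension $29$ are negligible summands. What remains is
$L_3\oplus L_{15}\oplus L_{27}$.\hfill$\Box$

\begin{prop}\label{dimension}
Put $d_m=29\big/\prod_{j=1}^m\bigl(2\sin\frac{\pi j}{29}\bigr)^2$. Then
$\FP(\E)=d_1d_7d_{13}$.
\end{prop}
$Proof.$ Take $z=\eta$ in the proof of Lemma \ref{values}. For
$x\in\La$ with $J(x)=\{i\}$, write $D(y(x))=b_x\beta_i$. Then
\eqref{hopital} gives $\FP(X_x)=p\,b_x/(D(\rho),\rho)$.

We compute $\sum_{y\in P/pP}|D(y)|^2$ in two ways. The function $D$ is
supported on $44$ orbits of size $|W|/2$, so the sum is
$|W|\sum_x|b_x|^2$. On the other hand, the stabilizer in $W$ of $\eta$
modulo $pP$ is $\{1,s_\gamma\}$. By orthogonality of the characters of
$P/pP$, the sum is $4p^8|W|$. Hence $\sum_x|b_x|^2=4p^8$, and
$$\FP(\E)=\frac{p^{10}}
{\prod_{\al\in\Phi_+\setminus\{\gamma\}}
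\bigl(2\sin\frac{\pi(\al,\eta)}{p}\bigr)^2}
=\prod_{m\in\mathcal M}d_m.$$
Since $\prod_{j=1}^{28}2\sin(\pi j/29)=29$, we have $d_md_{28-m}=1$. So
only the factors with $m=1,7,13$ remain.\hfill$\Box$

\subsection{The Category $\E$ Summarized}
We have established the following.
\begin{enumerate}
\item[1.] $\E$ is a symmetric fusion category of rank $44$. Its objects
are self-dual, and it is generated by $\gb$.
\item[2.] The characters of $Gr(\E)$ are evaluations at $44$ elements
of order $29$. They are all congruent modulo $1-\zeta$.
\item[3.] The positive character is evaluation at $t_\eta$. In
particular $\FP(\gb)=[3]+[15]+[27]$.
\end{enumerate}

\section{Main Theorem}
\begin{theorem}\label{main}
The semisimplification $\E$ of the category of tilting modules for
$E_8$ in characteristic $29$ is a simple symmetric fusion category of
rank $44$. It has no non-trivial invertible object and no non-trivial
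Tannakian subcategory. No Deligne product of categories
$\Ver_{29}^+(H)$ has the same Grothendieck ring as $\E$. In particular,
Conjecture \ref{conj} is false.
\end{theorem}
The rank was found in Proposition \ref{simples}. The rest of the proof
has three steps.
\begin{enumerate}
\item[Step 1] $\E$ has no non-trivial invertible object or Tannakian
subcategory.
\item[Step 2] No product of categories $\Ver_{29}^+(H)$ has rank $44$.
\item[Step 3] $\E$ is simple.
\end{enumerate}
Steps 1 and 2 already refute the conjecture, and they do not use
Proposition \ref{seitz}.

\subsection{Proof of Step 1}
All objects of $\E$ are self-dual. By Proposition \ref{allchars} the
other hypotheses of Lemma \ref{notann} hold as well.\hfill$\Box$

\subsection{Proof of Step 2}
Rank is multiplicative under Deligne products. By Lemma \ref{ranks},
the rank of a product is therefore $1$, $14$, $16$, or at least
$56$.\hfill$\Box$

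\subsection{Proof of Step 3}
Let $X\not\cong\1$ be a simple object of $\E$. We show that $X$
generates $\E$. The action of $\g$ on the $G$-module $X$ gives a
morphism $a:\gb\otimes X\to X$ in $\E$. If $a\ne0$, then the simple
object $\gb$ is a summand of $X\otimes X^*$, and we are done by Lemma
\ref{gen}.

Suppose that $a=0$. The action map $\mathfrak{sl}_2\otimes X\to X$
factors through $\g\otimes X$, so it vanishes in $\Ver_{29}$. The
Casimir operator of $\mathfrak{sl}_2$ factors through this action map,
so it is zero on $F(X)$. On $L_n$ it acts by $(n^2-1)/2$. Hence only
$L_1$ and $L_{28}$ can occur in $F(X)$. The weights of $SL_2$ on $X$
are the even numbers $2(\mu,\eta)$, so $L_{28}$ does not occur.

Thus $F(X)$ is a multiple of $\1$. The objects with this property form
a Tannakian subcategory of $\E$, which is trivial by Step 1. This
contradicts $X\not\cong\1$.\hfill$\Box$

\begin{rmk}
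The example can also be described in terms of Lie algebras. The Lie
algebra $\mathfrak l$ of the fundamental group of $\E$ is the universal
object acting on all objects by natural derivations of the tensor
product. The action of $\g$ on $G$-modules gives a map
$\gb\to\mathfrak l$. Since $\gb$ generates $\E$, the algebra
$\mathfrak l$ embeds in the derivations of $\gb$. These are all inner,
because the Killing form is $60$ times the normalized form and so is
non-degenerate. Hence $\mathfrak l=\gb$, and the Lie algebra in
$\Ver_{29}$ that is missing from the conjectured list is
$L_3\oplus L_{15}\oplus L_{27}$.
\end{rmk}

\begin{rmk}
We do not know whether Conjecture \ref{conj} becomes true once $\E$ is
added to the list. The paper \cite{CEO2} also contains a conjecture on
the growth of tensor powers, which it deduces from the classification.
Our example does not contradict that conjecture.
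\end{rmk}

\section{Failure of Unitarity in Characteristic Zero}
For simply-laced $H$, the positive character of $Gr(\Ver_p(H))$ is the
quantum dimension, that is, evaluation at $t_\rho$. The ring $Gr(\E)$
behaves instead like the type $B$ rings of \cite{R}.

\begin{lemma}\label{notconj}
For $1\le j\le28$ we have $\ch\g(t_{j\rho})\ne\pm\FP(\gb)$.
\end{lemma}
$Proof.$ Both $\ch\g(t_{j\rho})$ and $\FP(\gb)=\ch\g(t_\eta)$ are
congruent to $248$ modulo $1-\zeta$. This excludes the minus sign.

A sum of exactly $248$ powers of $\zeta$ determines how often each
power occurs. By \eqref{spins}, $\zeta$ occurs ten times in
$\ch\g(t_\eta)$. Let $n_k$ be the number of roots of height $k$, which
is the number of exponents $1,7,11,13,17,19,23,29$ that are at least
$k$. For $1\le k\le28$, the power $\zeta^k$ occurs $n_k+n_{29-k}$ times
in $\ch\g(t_\rho)$, and this number is always $8$ or $9$. Replacing
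$\rho$ by $j\rho$ only permutes these multiplicities.\hfill$\Box$

\begin{cor}
Let $q^2\in\C$ be a primitive $29$th root of unity. The quotient of the
category of tilting modules for $U_q\mathfrak e_8$ by negligible
morphisms is a ribbon fusion category with Grothendieck ring $Gr(\E)$.
It is not pseudo-unitary, and so not unitarizable, for any such $q$.
\end{cor}
$Proof.$ Quantum tilting modules have properties 1--4 of Section
\ref{tiltfacts}; see \cite{AP} and, for linkage at small orders,
\cite{A}. An indecomposable one is negligible exactly when its quantum
dimension is zero. If $q^2=\zeta^j$, the quantum dimension is the value
of the character at $t_{j\rho}$.

The weight $j\rho$ has one singular root, so $t_{j\rho}$ is
$W$-conjugate to some $t_z$ with $z\in\La$. Lemma \ref{values}(a) now
gives the analogue of Lemma \ref{deep}. Moreover
$\chi_{y(x)}(t_{j\rho})\ne0$, since it is congruent to $\dim X_x$
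modulo $1-\zeta$. These are the only facts about dimensions needed to
identify the simple objects and the characters in Propositions
\ref{simples} and \ref{allchars}. So the same proofs show that the
Grothendieck ring is $Gr(\E)$.

In a pseudo-unitary spherical category every simple object $X$ has
dimension $\pm\FP(X)$. By Lemma \ref{notconj} this fails for the
adjoint object.\hfill$\Box$

\end{document}
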